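\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\P}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Verlinde Series for Hirzebruch Surfaces\\ via Products of Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of two theorems of Cavey: the formula for the Verlinde numbers of $\P^1\times\P^1$, and the lattice point description of sections of ample line bundles on Hilbert schemes of points on Hirzebruch surfaces. We construct the sections directly, as linear combinations of products of determinants, by Lagrange interpolation. The construction also covers many non-ample line bundles, and it shows that all the ample ones define projectively normal embeddings.
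\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective complex surface, and let $X^{[n]}$ be its Hilbert scheme of $n$ points. A line bundle $L$ on $X$ induces a line bundle $L_n$ on $X^{[n]}$, and the tautological bundle $\Oo^{[n]}$ supplies a further line bundle $E=\det\Oo^{[n]}$. The \textit{Verlinde series} of $(X,L,r)$ is $\sum_n\chi(X^{[n]},L_n\otimes E^r)z^n$.

Ellingsrud, G\"ottsche, and Lehn \cite{EGL} expressed every Verlinde series in terms of four universal series and computed two of them. G\"ottsche and Mellit \cite{GM} computed a third and conjectured a product formula for the fourth, which Li, Liu, and Shi \cite{LLS} have recently proved by wall-crossing. Cavey \cite{Cavey} had already determined the missing series in a different form, through a finite formula for $\P^1\times\P^1$ which he deduced from a lattice point count for Hirzebruch surfaces. This paper gives a simpler proof of both of Cavey's results. Throughout, $n$ and $r$ are positive integers.

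The formula is a sum over vectors $\delta\in\{0,\dots,r\}^{n-1}$. Write $|\delta|$ for the sum of the entries of $\delta$, and $\ell(\delta)$ for one plus the number of entries equal to $r$. Let $\alpha_1<\dots<\alpha_{c(\delta)}$ be the values taken by the $n$ partial sums $0,\delta_1,\delta_1+\delta_2,\dots,|\delta|$, let $n_k(\delta)$ be the multiplicity of $\alpha_k$, and put $w_k(\delta)=\sum_i n_i(\delta)\max\{r-|\alpha_k-\alpha_i|,0\}$. Binomial coefficients are read as polynomials in their upper argument.

\begin{theorem}[Cavey]\label{thm:formula}
Let $X=\P^1\times\P^1$ and $L=\Oo(d_1,d_2)$, where $d_1,d_2$ are arbitrary integers. Then
\[
\chi(X^{[n]},L_n\otimes E^r)=\sum_{\delta\in\{0,\dots,r\}^{n-1}}\binom{d_1-|\delta|+\ell(\delta)}{\ell(\delta)}\prod_{k=1}^{c(\delta)}\binom{d_2-w_k(\delta)+r+n_k(\delta)}{n_k(\delta)}.
\]
\end{theorem}

Now let $X=\mathcal H_s=\P(\Oo_{\P^1}\oplus\Oo_{\P^1}(s))$ with $s\geq0$. Let $D_1$ be a section with $D_1^2=s$ and $D_2$ a fiber. The line bundle $L=\Oo(d_1D_1+d_2D_2)$ has polygon
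\[ P_L=\{(a,b)\in\R^2 \mid 0\leq a\leq d_1,\ 0\leq b\leq d_2+sa\}. \]
Given integer points $(a_1,b_1),\dots,(a_n,b_n)\in P_L$, set
\[ m_{ij}=\max\{r-|a_i-a_j|,0\}. \]
Following \cite{Cavey}, we call the $n$-tuple $(\bfa,\bfb)$ \textit{$r$-lexicographically increasing in $P_L$} when
\begin{enumerate}
\item $a_1\leq\dots\leq a_n$,
\item $b_{j+1}\geq b_j+r$ whenever $a_{j+1}=a_j$, and
\item $\sum_{i<j}m_{ij}\leq b_j\leq d_2+sa_j-\sum_{i>j}m_{ij}$ for every $j$.
\end{enumerate}
Sections of $L_n\otimes E^r$ can be viewed as polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$ (see Section \ref{sec:background}). The \textit{trailing exponent} of a nonzero polynomial is the exponent $(\bfa,\bfb)$ of its smallest monomial $\bfx^\bfa\bfy^\bfb$ in the lexicographic order with $x_1>\dots>x_n>y_1>\dots>y_n$. The ample case of the next statement is the second main theorem of \cite{Cavey}.

\begin{theorem}\label{thm:basis}
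Let $X=\mathcal H_s$ and $L=\Oo(d_1D_1+d_2D_2)$. Suppose that $d_1\geq0$ and $d_2\geq r(n-1)$, as is the case whenever $L_n\otimes E^r$ is ample. Then the trailing exponents of the nonzero sections of $L_n\otimes E^r$ are exactly the $r$-lexicographically increasing $n$-tuples in $P_L$. In particular, these tuples index a basis of $H^0(X^{[n]},L_n\otimes E^r)$. If $L_n\otimes E^r$ is ample, their number is $\chi(X^{[n]},L_n\otimes E^r)$.
\end{theorem}

The only earlier proof we know of is the original one. It starts from the determination of trailing exponents for $(\C^2)^{[n]}$ in \cite{CaveyNO}, which draws on Haiman's work \cite{Haiman}. It then uses Frobenius splitting, equivariant localization, Brion's formula, and a bijection between lattice points of vertex cones to compute the Euler characteristic. The sections are obtained last, by a dimension count, and Cavey asks for a direct construction of them \cite[Section 5]{Cavey}.

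We give such a construction, and it replaces all of these steps. We regard a section as a polynomial in $\bfx$ and study the whole coefficient of its smallest monomial $\bfx^\bfa$. This coefficient is $\prod_{i<j}(y_j-y_i)^{m_{ij}}$ times a partially symmetric polynomial of bounded degree. We show that products of $r$ determinants already span all coefficients of this shape. Both theorems then follow by counting symmetric polynomials and applying Kodaira vanishing.

Several parts of the argument come from earlier work, and we prove them again here. The restriction on the coefficients (Lemma \ref{lem:upper}) and the use of products of determinants are from \cite{CaveyNO}. The division of $\bfa$ into $r$ nearly equal parts appears in Gorsky, Kivinen, and Oblomkov \cite[Lemma 6.20]{GKO}, and in the work of Cavey, Gorsky, Oblomkov, and Turner \cite{CGOT} on the blowup of $\C^2$. Filtering by $\bfa$ parallels the monopole formula for $(\C^2)^{[n]}$ used by Braverman, Finkelberg, and Nakajima \cite[Section 3]{BFN}. For $\C^2$ and its blowup there is no upper bound on the degree in $\bfy$, and a single product of determinants attains each trailing exponent. For a Hirzebruch surface we need linear combinations that respect the bound. The new step is to obtain them from Lagrange interpolation, which we do in Section \ref{sec:symmetric}.

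\section{Background on Hilbert Schemes and Hirzebruch Surfaces}\label{sec:background}

From now on $X=\mathcal H_s$ and $L=\Oo(d_1D_1+d_2D_2)$. There is a toric chart $\C^2\subseteq X$ on which $H^0(X,L)$ is the span of the monomials $x^ay^b$ with $(a,b)\in P_L\cap\Z^2$, and $K_X=-2D_1+(s-2)D_2$ \cite{CLS}.

The Hilbert scheme $X^{[n]}$ is smooth, irreducible, and projective \cite{Fogarty}. The fiber of $\Oo^{[n]}$ at a subscheme $Z$ is $H^0(\Oo_Z)$. To obtain $L_n$, one descends $L^{\boxtimes n}$ to $X^n/S_n$ and pulls back along the Hilbert--Chow morphism. The map $L\mapsto L_n$ is a homomorphism, and the canonical bundle of $X^{[n]}$ is $(K_X)_n$. By Bertram and Coskun \cite{BC}, for $r>0$ we have
\begin{equation}\label{eq:ample}
L_n\otimes E^r\text{ is ample}\quad\Longleftrightarrow\quad d_1,d_2>r(n-1).
\end{equation}

Let $S_n$ act on $\C[\bfx,\bfy]$ by permuting the pairs $(x_i,y_i)$, and let $I_{ij}=(x_j-x_i,\,y_j-y_i)$. Define $W_r(d_1,d_2)$ to be the space of $f\in\C[\bfx,\bfy]$ such that
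\begin{enumerate}
\item[(W1)] every monomial $\bfx^\bfa\bfy^\bfb$ of $f$ has $(a_j,b_j)\in P_L$ for all $j$,
\item[(W2)] $\sigma f=\sgn(\sigma)^rf$ for all $\sigma\in S_n$, and
\item[(W3)] $f\in I_{ij}^r$ for all $i<j$.
\end{enumerate}
For subspaces $V,V'$ of a polynomial ring, $VV'$ denotes the span of all products $ff'$ with $f\in V$ and $f'\in V'$. Powers are defined accordingly, with $V^0=\C$. The three conditions give
\begin{equation}\label{eq:mult}
W_r(d_1,d_2)\,W_{r'}(d_1',d_2')\subseteq W_{r+r'}(d_1+d_1',d_2+d_2').
\end{equation}
The space $W_1(d_1,d_2)$ is spanned by the determinants $\det(x_i^{a_j}y_i^{b_j})_{i,j}$ with all $(a_j,b_j)\in P_L\cap \Z^2$.

The following description of sections is well known; compare \cite[Lemma 5.1]{EGL} and \cite[Proposition 4.2]{CaveyNO}. It depends only on what happens when two points collide.

\begin{proposition}\label{prop:sections}
There are isomorphisms $H^0(X^{[n]},L_n\otimes E^r)\simeq W_r(d_1,d_2)$, compatible with multiplication and with the torus action.
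\end{proposition}

\begin{proof}
Let $X^n_*\subseteq X^n$ and $X^{[n]}_*\subseteq X^{[n]}$ be the open sets where the support has at least $n-1$ points. Their complements have codimension at least two, so restricting to them does not change the sections of a line bundle. Let $\beta:B\to X^n_*$ be the blowup of the pairwise diagonals, which are disjoint in $X^n_*$, and let $F$ be the exceptional divisor. Then $X^{[n]}_*=B/S_n$ \cite[Section 6]{Beauville}, and the quotient map $\rho$ satisfies $\rho^*L_n=\beta^*L^{\boxtimes n}$.

Evaluation at the ordered points $p_1,\dots,p_n$ gives an equivariant map $\rho^*\Oo^{[n]}\to\Oo_B^{\oplus n}$, which is an isomorphism away from $F$. Near a point of $F$ with $p_i=p_j$, the functions on the length two part of the subscheme have a basis $1,w$, where $w$ is a local coordinate whose differential is nonzero on the chosen tangent direction. The determinant of the evaluation map is then $\pm(w(p_j)-w(p_i))$, a local equation for $F$. Hence $\rho^*E\simeq\Oo_B(-F)\otimes\sgn$, and
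\[ H^0(X^{[n]},L_n\otimes E^r)\simeq\big(H^0(B,\beta^*L^{\boxtimes n}(-rF))\otimes\sgn^{r}\big)^{S_n}. \]
The right side consists of the sections of $L^{\boxtimes n}$ that transform by $\sgn^r$ and vanish to order at least $r$ along each pairwise diagonal. Each diagonal is smooth, irreducible, and meets $(\C^2)^n$, so the order can be read in that chart. This gives (W1)--(W3).
\end{proof}

\section{Products of Symmetric Polynomials}\label{sec:symmetric}

For $S\subseteq\{1,\dots,n\}$, let $\Lambda(S)\subseteq\C[\bfy]$ be the span of $1$ and the elementary symmetric polynomials in the variables $y_i$, $i\in S$. By the fundamental theorem on symmetric polynomials, $\Lambda(S)^e$ is the space of symmetric polynomials in these variables of degree at most $e$ in each one. In particular,
\begin{equation}\label{eq:dimLambda}
\dim\Lambda(S)^e=\binom{e+|S|}{|S|}\qquad(e\geq0).
\end{equation}
Up to sign, the given generators of $\Lambda(S)$ are the coefficients of $p_S(z)=\prod_{i\in S}(z-y_i)$. So $\Lambda(S)$ is also spanned by the values $p_S(z)$, as $z$ runs over any infinite subset of $\C$.

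\begin{lemma}\label{lem:split}
If $S$ and $S'$ are disjoint and $e\geq|S'|$, then $\Lambda(S)^e\,\Lambda(S\cup S')=\Lambda(S)^{e+1}\,\Lambda(S')$.
\end{lemma}

\begin{proof}
The identity $p_{S\cup S'}=p_Sp_{S'}$ gives the inclusion $\subseteq$. The right side is spanned by the products $p_S(z_0)\cdots p_S(z_e)\,p_{S'}(z)$ with $z,z_0,\dots,z_e\in\C$ and $z_0,\dots,z_e$ distinct, since we may draw the $z_i$ from disjoint infinite sets. As $p_{S'}$ has degree at most $e$, Lagrange interpolation gives constants $\lambda_i\in\C$ with $p_{S'}(z)=\sum_{i=0}^e\lambda_i\,p_{S'}(z_i)$. Therefore
\[ p_S(z_0)\cdots p_S(z_e)\,p_{S'}(z)=\sum_{i=0}^e\lambda_i\,p_{S\cup S'}(z_i)\prod_{j\neq i}p_S(z_j), \]
which lies in $\Lambda(S)^e\Lambda(S\cup S')$.
\end{proof}

Let $\bfa=(a_1\leq\dots\leq a_n)$ be a sequence of integers. A \textbf{column} of $\bfa$ is a maximal set of indices on which $a_j$ is constant. The \textbf{windows} of $\bfa$ are the nonempty sets
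\[ S_u=\{j\mid u\leq a_j<u+r\},\qquad u\in\Z. \]
They are indexed by $u$, so the same set may occur several times. Sums and products over $u$ run over those $u$ with $S_u\neq\emptyset$. Every window is a union of columns.

\begin{lemma}\label{lem:windows}
Suppose that each window $S_u$ is assigned an integer $h_u\geq n-|S_u|$. For a column $C$, let $h_C=\sum_{u\,:\,C\subseteq S_u}h_u$. Then
\[ \prod_u\Lambda(S_u)^{h_u}=\prod_C\Lambda(C)^{h_C}. \]
\end{lemma}

\begin{proof}
We use induction on the number of columns, the case of one column being trivial. The first column $C$ is itself the window $S_{a_1-r+1}$, so the left side has a factor $\Lambda(C)^e$ with $e\geq n-|C|$. For every other window $S_u\supseteq C$, Lemma \ref{lem:split} gives
\[ \Lambda(C)^e\cdot\Lambda(S_u)=\Lambda(C)^e\cdot\Lambda(C)\,\Lambda(S_u\setminus C). \]
The factor $\Lambda(C)^e$ is still present afterwards, so we can apply this identity repeatedly. The left side becomes $\Lambda(C)^{h_C}\prod_u\Lambda(S_u\setminus C)^{h_u}$, where $\Lambda(\emptyset)=\C$. The nonempty sets $S_u\setminus C$ are the windows of the sequence obtained by deleting $C$. The hypothesis says that $h_u$ is at least the number of indices outside the window, and this survives the deletion. The induction hypothesis now applies.
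\end{proof}

\section{Trailing Coefficients for Hirzebruch Surfaces}\label{sec:coefficients}

Write $f\in\C[\bfx,\bfy]$ as $\sum_\bfa f_\bfa(\bfy)\bfx^\bfa$, and order the exponents $\bfa\in\Z^n_{\geq0}$ lexicographically. For a finite-dimensional subspace $V\subseteq\C[\bfx,\bfy]$, define the spaces of \textit{trailing coefficients}
\[ V[\bfa]=\{f_\bfa\mid f\in V\text{ and }f_{\bfa'}=0\text{ for all }\bfa'<\bfa\}\subseteq\C[\bfy]. \]
These are the successive quotients of a filtration of $V$, and the order is compatible with addition, so
\begin{equation}\label{eq:filtration}
\dim V=\sum_\bfa\dim V[\bfa],\qquad V[\bfa]\,V'[\bfa']\subseteq(VV')[\bfa+\bfa'].
\end{equation}

In this section we assume $d_1\geq0$ and $d_2\geq r(n-1)$, and we write $W=W_r(d_1,d_2)$. Call $\bfa$ \textit{admissible} if $0\leq a_1\leq\dots\leq a_n\leq d_1$. For admissible $\bfa$, with $m_{ij}=\max\{r-|a_i-a_j|,0\}$ as before, put
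\[ \Delta_\bfa=\prod_{i<j}(y_j-y_i)^{m_{ij}},\qquad e_j=d_2+sa_j-\sum_{i\neq j}m_{ij}. \]
The integer $e_j$ is nonnegative and depends only on the column $C$ containing $j$, so we also call it $e_C$. Finally, for an integer $a$ and $0\leq k<r$, set $a^{(k)}=\lfloor(a+k)/r\rfloor$. Division with remainder shows that $a^{(0)}+\dots+a^{(r-1)}=a$.

\begin{theorem}\label{thm:coefficients}
We have $W[\bfa]=\Delta_\bfa\prod_C\Lambda(C)^{e_C}$ for admissible $\bfa$, and $W[\bfa]=0$ otherwise. Moreover,
\[ W=\prod_{k=0}^{r-1}W_1\big(d_1^{(k)},d_2^{(k)}\big). \]
\end{theorem}

We first bound $W[\bfa]$ from above, and then show that the product on the right attains the bound.

\begin{lemma}\label{lem:upper}
Let $f\in W$ be nonzero, and let $\bfa$ be the smallest exponent with $f_\bfa\neq0$. Then $\bfa$ is admissible and $f_\bfa\in\Delta_\bfa\prod_C\Lambda(C)^{e_C}$.
\end{lemma}

\begin{proof}
By (W2), the set of $\bfa'$ with $f_{\bfa'}\neq0$ is stable under permutations. Its smallest element $\bfa$ is therefore weakly increasing, and it is admissible by (W1).

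Fix $i<j$ with $m_{ij}>0$. Let $g$ be the sum of the terms $f_{\bfa'}\bfx^{\bfa'}$ with $a'_i+a'_j=a_i+a_j$ and $a'_k=a_k$ for all $k\neq i,j$. The ideal $I_{ij}$ is homogeneous for the total degree in $x_i,x_j$ and for the degree in each other $x_k$, so $g\in I_{ij}^r$. Every nonzero term of $g$ has $a'_i,a'_j\geq a_i$, since otherwise $\bfa'$ or its image under the transposition $(i\,j)$ would be smaller than $\bfa$. Thus $g=(x_ix_j)^{a_i}h$, where $h$ has degree $a_j-a_i$ in $x_i,x_j$. Since $x_ix_j$ has order zero along the linear subspace defined by $I_{ij}$, we have $h\in I_{ij}^r$.

Now use $\xi=x_j-x_i$ and $\eta=y_j-y_i$ as coordinates in place of $x_j$ and $y_j$. Each monomial of $h$ has degree at least $r$ in $\xi,\eta$ together, and degree at most $a_j-a_i$ in $\xi$. So $\eta^{m_{ij}}$ divides $h$, hence $g$, hence the coefficient $f_\bfa$ of $g$.

Letting $i,j$ vary, we get $f_\bfa=\Delta_\bfa\,\varphi$ with $\varphi\in\C[\bfy]$. A transposition of two adjacent indices in one column multiplies both $f_\bfa$ and $\Delta_\bfa$ by $(-1)^r$, so $\varphi$ is symmetric in the variables of each column. By (W1), its degree in $y_j$ is at most $d_2+sa_j-\sum_{i\neq j}m_{ij}=e_j$. Hence $\varphi\in\prod_C\Lambda(C)^{e_C}$.
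\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
Let $U_k=W_1(d_1^{(k)},d_2^{(k)})$ and $U=U_0\cdots U_{r-1}$, so that $U\subseteq W$ by (\ref{eq:mult}). It suffices to show that
\begin{equation}\label{eq:goal}
U[\bfa]\supseteq\Delta_\bfa\prod_C\Lambda(C)^{e_C}\qquad\text{for every admissible }\bfa.
\end{equation}
Indeed, Lemma \ref{lem:upper} then gives the formula for $W[\bfa]$, as well as $U[\bfa]=W[\bfa]$ for all $\bfa$, and $U=W$ follows from (\ref{eq:filtration}).

Fix an admissible $\bfa$. It is the sum of the $r$ sequences $\bfa^{(k)}=(a_1^{(k)},\dots,a_n^{(k)})$, which satisfy $0\leq a_1^{(k)}\leq\dots\leq a_n^{(k)}\leq d_1^{(k)}$. For any integers $0\leq b_j\leq d_2^{(k)}+sa_j^{(k)}$, the determinant
\[ \det\Big(x_i^{a_j^{(k)}}y_i^{b_j}\Big)_{i,j} \]
lies in $U_k$. Its $\bfx$-exponents are permutations of $\bfa^{(k)}$, so none is smaller than $\bfa^{(k)}$. Its coefficient at $\bfa^{(k)}$ is the product of the minors $\det(y_i^{b_j})_{i,j\in S}$ over the columns $S$ of $\bfa^{(k)}$. Taking linear combinations, we see that $U_k[\bfa^{(k)}]$ contains every polynomial that is alternating in the variables of each column of $\bfa^{(k)}$ and has degree at most $d_2^{(k)}+sa_j^{(k)}$ in each $y_j$.

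Each integer $u$ can be written uniquely as $u=rv-k$ with $v\in\Z$ and $0\leq k<r$, and then $S_u=\{j\mid a_j^{(k)}=v\}$. So the columns of $\bfa^{(0)},\dots,\bfa^{(r-1)}$, taken together, are exactly the windows of $\bfa$. For a window $S_u$ with $u=rv-k$, set
\[ \Delta(S_u)=\prod_{\substack{i,j\in S_u\\ i<j}}(y_j-y_i),\qquad h_u=d_2^{(k)}+sv-(|S_u|-1). \]
Since $d_2^{(k)}\geq n-1$ and $sv\geq0$, we have $h_u\geq n-|S_u|$. The elements of $\Delta(S_u)\Lambda(S_u)^{h_u}$ are alternating in the variables of $S_u$, with degree at most $d_2^{(k)}+sv$ in each. The previous paragraph and (\ref{eq:filtration}) therefore give
\begin{equation}\label{eq:windows}
U[\bfa]\supseteq\prod_{k=0}^{r-1}U_k[\bfa^{(k)}]\supseteq\prod_u\Delta(S_u)\cdot\prod_u\Lambda(S_u)^{h_u}.
\end{equation}

Two indices $i,j$ lie together in exactly $m_{ij}$ windows. Hence $\prod_u\Delta(S_u)=\Delta_\bfa$, and for each $j$,
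\[ \sum_{u\,:\,j\in S_u}h_u=\sum_{k=0}^{r-1}\big(d_2^{(k)}+sa_j^{(k)}\big)-\sum_{i\neq j}m_{ij}=e_j. \]
By Lemma \ref{lem:windows}, the right side of (\ref{eq:windows}) equals $\Delta_\bfa\prod_C\Lambda(C)^{e_C}$. This proves (\ref{eq:goal}).
\end{proof}

\begin{example}
Let $s=0$, $n=r=2$, and $(d_1,d_2)=(2,4)$, so that $W=W_1(1,2)^2$. The pair $(0,3),(1,1)$ is $2$-lexicographically increasing in $P_L$. It is not a sum of two strictly increasing pairs in $[0,1]\times[0,2]$, so it is not the trailing exponent of a product of two elements of $W_1(1,2)$. Here the windows are $\{1\},\{1,2\},\{2\}$, and Lemma \ref{lem:windows} supplies the relation $y_1^3=y_1^2(y_1+y_2)-y_1^2y_2$. Writing $[f,g]=f(x_1,y_1)g(x_2,y_2)-f(x_2,y_2)g(x_1,y_1)$, the resulting section is
\[ [1,y^2]\,[y^2,x]-[1,y]\,[y^2,xy]=(y_2-y_1)(x_2y_1^3-x_1y_2^3). \]
Its smallest monomial is $x_2y_1^3y_2$, as required.
\end{example}

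\section{Global Sections and Euler Characteristics}\label{sec:conclusion}

It remains to translate Theorem \ref{thm:coefficients} into the statements of the introduction. Combined with Proposition \ref{prop:sections}, (\ref{eq:dimLambda}), and (\ref{eq:filtration}), it shows that for $d_1\geq0$ and $d_2\geq r(n-1)$,
\begin{equation}\label{eq:count}
\dim H^0(X^{[n]},L_n\otimes E^r)=\sum_{0\leq a_1\leq\dots\leq a_n\leq d_1}\ \prod_C\binom{e_C+|C|}{|C|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
A vector $(\bfa,\bfb)$ is a trailing exponent of $W$ exactly when $\bfb$ is a trailing exponent of $W[\bfa]$. This requires $\bfa$ to be admissible. For such $\bfa$, consider the vectors $\bfc$ that are weakly increasing on each column and satisfy $0\leq c_j\leq e_j$. The orbit sums of the monomials $\bfy^\bfc$ under permutations within columns form a basis of $\prod_C\Lambda(C)^{e_C}$, and $\bfy^\bfc$ is the smallest monomial of its orbit. The smallest monomial of $\Delta_\bfa$ is $\prod_jy_j^{l_j}$, where $l_j=\sum_{i<j}m_{ij}$. By Theorem \ref{thm:coefficients}, the trailing exponents of $W[\bfa]$ are therefore the vectors with entries $b_j=l_j+c_j$.

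The bounds $0\leq c_j\leq e_j$ are condition 3 in the definition of an $r$-lexicographically increasing tuple. If $a_{j+1}=a_j$, then $l_{j+1}=l_j+r$, so $c_{j+1}\geq c_j$ is condition 2. This identifies the trailing exponents, and choosing one section for each gives a basis.

For the last assertion, fix $d_1>r(n-1)$ and let $d_2$ vary. The right side of (\ref{eq:count}) is a polynomial in $d_2$, and so is $\chi(X^{[n]},L_n\otimes E^r)$ by Riemann--Roch. For large $d_2$, the line bundle
\[ L_n\otimes E^r\otimes K_{X^{[n]}}^{-1}=\Oo\big((d_1+2)D_1+(d_2+2-s)D_2\big)_n\otimes E^r \]
is ample by (\ref{eq:ample}), so Kodaira vanishing shows that the two polynomials take the same value. They are therefore equal. In particular $\chi=\dim H^0$ for every $d_2\geq r(n-1)$, which covers all ample $L_n\otimes E^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Both sides are polynomials in $d_1,d_2$, so we may assume $d_1,d_2>r(n-1)$. The Euler characteristic is then given by (\ref{eq:count}) with $s=0$. Group the sequences $\bfa$ according to the vector $\delta$ with entries $\delta_i=\min\{a_{i+1}-a_i,r\}$.

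For $i<j$ we have $m_{ij}=\max\{r-(\delta_i+\dots+\delta_{j-1}),0\}$. Thus $\bfa$ has $c(\delta)$ columns, and the $k$th column $C$ has $|C|=n_k(\delta)$ and $e_C=d_2-w_k(\delta)+r$. Here the summand $r$ accounts for the term $m_{jj}=r$, which is included in $w_k(\delta)$. So each $\bfa$ in the group contributes the product in the theorem.

A sequence with given $\delta$ is determined by $a_1$, $d_1-a_n$, and the numbers $a_{i+1}-a_i-r$ for those $i$ with $\delta_i=r$. These are $\ell(\delta)+1$ arbitrary nonnegative integers with sum $d_1-|\delta|$, so the group has $\binom{d_1-|\delta|+\ell(\delta)}{\ell(\delta)}$ members.
\end{proof}

The argument also keeps track of the torus action. The space $W$ is graded by the total degrees in $\bfx$ and in $\bfy$, so the basis in Theorem \ref{thm:basis} can be chosen homogeneous. The character of $H^0(X^{[n]},L_n\otimes E^r)$ is then the sum of $t^{a_1+\dots+a_n}q^{b_1+\dots+b_n}$ over the $r$-lexicographically increasing tuples in $P_L$. Since ample line bundles on $X^{[n]}$ have no higher cohomology \cite{KT}, this also recovers the equivariant Euler characteristic in \cite[Theorem 4.2]{Cavey}. This refinement is our only use of \cite{KT}.

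Because the sections are built from products, we obtain one further consequence. For projective normality of Hilbert schemes in Grassmannians, corresponding to $r=1$ and sufficiently ample $L$ on an arbitrary surface, see Agostini and Park \cite[Section 5]{AP}.

\begin{corollary}
If $d_1\geq0$ and $d_2\geq r(n-1)$, the section ring of $L_n\otimes E^r$ is generated in degree one. In particular, every ample line bundle $L_n\otimes E^r$ on $X^{[n]}$ defines a projectively normal embedding.
\end{corollary}

\begin{proof}
For $N\geq1$ and $0\leq k<Nr$, we have $\lfloor(Nd_i+k)/(Nr)\rfloor=d_i^{(k')}$ with $k'=\lfloor k/N\rfloor$. So the factorization of $W_{Nr}(Nd_1,Nd_2)$ in Theorem \ref{thm:coefficients} consists of $N$ copies of each factor of $W_r(d_1,d_2)$. Hence $W_{Nr}(Nd_1,Nd_2)=W_r(d_1,d_2)^N$.
\end{proof}

The hypothesis $d_2\geq r(n-1)$ is what provides enough interpolation nodes in Lemma \ref{lem:windows}. The conjectures of \cite{CaveyNO} concern all line bundles, and $\P^2$ as well. In that generality the exponents $h_u$ can be negative, and our argument does not settle those cases.

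\end{document}
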